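# Transport moments with tunnel barriers to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a chaotic cavity with tunnel barriers in its leads, generating functions for the moments of the transmission eigenvalues have been available only at leading and weak localisation order. We obtain them at every order, along with those of all joint cumulants, for arbitrary tunnelling probabilities, arbitrary lead sizes and all three Dyson classes. Each order is a finite sum of explicit diagrams evaluated at the solution of one scalar equation. We prove that the expansion is asymptotic for large total conductance of the barriers, uniformly in the channel numbers and tunnelling probabilities. The second order is written out in full. With one tunnelling probability per lead, every order of the moment generating function solves an equation of degree at most four. For opaque barriers, all corrections to the mean moments vanish.

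## 1. Introduction

Transport through a chaotic cavity has universal statistics, described by random matrix theory (RMT) [1]. With two leads of $N_1$ and $N_2$ channels and $N=N_1+N_2$, the scattering matrix is

$$S=\begin{pmatrix}\boldsymbol r&\boldsymbol t'\\ \boldsymbol t&\boldsymbol r'\end{pmatrix}.$$

The moments $M_m=\mathrm{Tr}[\boldsymbol t^\dagger\boldsymbol t]^m$ determine the conductance, the shot noise and the higher current cumulants. We collect their joint cumulants in

$$T^{(n)}(s_1,\dots,s_n)=\sum_{m_1,\dots,m_n\ge1}s_1^{m_1}\cdots s_n^{m_n}\,\langle\!\langle M_{m_1}\cdots M_{m_n}\rangle\!\rangle ,$$

and write $T=T^{(1)}$ for the moment generating function. For perfect leads, semiclassical recursions give $T$ at the first few orders in $1/N$ [2, 3], in agreement with RMT [4].

Real contacts transmit channel $i$ only with some probability $p_i$. Low moments were then found diagrammatically [5–7]. Kuipers and Richter [8] obtained $T$ at leading order with one probability in each lead, and at subleading order for equal leads with a single probability. They suggested that higher orders would need the latter restriction too.

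For general barriers, Nazarov's circuit theory gives the leading order [9]. Campagnano and Nazarov added the weak localisation correction and the leading covariance through a one-loop calculation [10]. At finite $N$, the joint eigenvalue density has been derived when one lead is perfect [11, 12]. Series in the reflectivity cover the conductance with two barriers, and higher moments when the barriers are equal and time reversal symmetry is broken [13]. A recent review lists the systematic treatment of two barriers as unresolved [14]. We know of no generating function with barriers beyond the weak localisation order.

Here we find all the orders. The expansion parameter is the inverse of $P=\sum_ip_i$. We construct explicit functions $T^{(n)}_g$, with Taylor coefficients of size $O(P^{2-n-g})$, and prove that for every $g_0$

$$\langle\!\langle M_{m_1}\cdots M_{m_n}\rangle\!\rangle=[s_1^{m_1}\cdots s_n^{m_n}]\sum_{g<g_0}T^{(n)}_g+O\!\left(P^{2-n-g_0}\right),\qquad P\to\infty. \tag{1}$$

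Square brackets extract a coefficient. The implied constant depends only on $g_0$ and $m_1,\dots,m_n$. It is independent of $N_1$, $N_2$ and the $p_i\in(0,1]$, so (1) covers the whole regime $pN\gg1$, however weak the individual channels are.

Section 2 expresses averages of determinants exactly as integrals whose dimension does not depend on $N$. In section 3 we derive (1), evaluate the second order and treat special cases. Section 4 covers reflection. Appendix A justifies the replica limit, and Appendix B lists the Gaussian averages needed at second order.

## 2. Replicas with tunnel barriers

Let $p=\mathrm{diag}(p_i)$, $\tau=p^{1/2}$ and $\rho=(1-p)^{1/2}$. We use the standard Poisson kernel model [15],

$$S=-\rho+\tau U(1-\rho U)^{-1}\tau=\tau^{-1}(U-\rho)(1-\rho U)^{-1}\tau , \tag{2}$$

with $U$ drawn from the circular ensemble of index $\beta=1,2$ or $4$. For $\beta=4$, traces and determinants over channels count each Kramers pair once. We set

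$$\alpha=2/\beta,\qquad \gamma=\alpha-1,$$

and let $\mathbb F=\mathbb H,\mathbb C,\mathbb R$ for $\beta=1,2,4$, so that $\mathbb F$ has real dimension $2\alpha$. The moments are generated by

$$\Delta(s)=|\det(1-\rho U)|^2\det(1-s\,\boldsymbol t^\dagger\boldsymbol t),\qquad \ln\det(1-s\,\boldsymbol t^\dagger\boldsymbol t)=-\sum_{m\ge1}\frac{s^m}{m}M_m .$$

### 2.1. A determinant identity

Write $s=\sin^2(\phi/2)$ and split $\phi=\theta_1+\theta_2$ in any way. Give the channels of lead 1 the angle $\vartheta_i=-\theta_1$ and those of lead 2 the angle $\vartheta_i=\theta_2$. Let $\Pi_i$ project onto $(\cos\frac{\vartheta_i}2,\sin\frac{\vartheta_i}2)$. On $\mathbb C^N\otimes\mathbb C^2$, set $\Pi=\bigoplus_i\Pi_i$ and $\Pi^\perp=1-\Pi$.

Compressing $S\otimes1$ to the range of $\Pi$ multiplies $\boldsymbol t$ and $\boldsymbol t'$ by $\cos(\phi/2)$. Hence

$$\det(\Pi S+\Pi^\perp)=\det\begin{pmatrix}\boldsymbol r&\boldsymbol t'\\(1-s)\boldsymbol t&\boldsymbol r'\end{pmatrix}=\det S\,\det(1-s\,\boldsymbol t^\dagger\boldsymbol t).$$

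By (2), the left side equals $\det[\Pi(U-\rho)+\Pi^\perp(1-\rho U)]/\det(1-\rho U)^2$. Also $\det S=\det U\det(1-\rho U^\dagger)/\det(1-\rho U)$. Factoring out $\Pi-\rho\Pi^\perp$ gives

$$\Delta(s)=\frac{\det(-\rho)}{\det U}\,\det(U\otimes1-D),\qquad D=\bigoplus_iD_i,\qquad D_i=\rho_i\Pi_i+\rho_i^{-1}\Pi_i^\perp . \tag{3}$$

We assume $\rho_i>0$ for now. Perfect channels follow by continuity in (5) below.

### 2.2. The ensemble average

Take $k$ replicas of (3), each with its own angles. Then $\Pi_i$ becomes a real projector of rank $k$ on $\mathbb F^{2k}$. Its range is spanned by the columns of $\binom{c_i}{\sigma_i}$, where $c_i$ and $\sigma_i$ are the diagonal $k\times k$ matrices of the $\cos(\vartheta_i/2)$ and $\sin(\vartheta_i/2)$.

We average by a form of Zirnbauer's colour–flavour transformation [16]. As we need an exact identity in all three classes, we include a proof.

Give each channel Grassmann vectors $\psi_i,\bar\psi_i$ with $2k$ flavour components each. A Hermitian $2k\times2k$ matrix $H$ over $\mathbb F$ can be viewed as a self-dual complex $4k\times4k$ matrix. It therefore defines a quadratic form $\omega_i(H)$ in these $4k$ variables, whose Pfaffian is the product $\mathrm{Det}\,H$ of the $2k$ eigenvalues. For real $H$ the form is $\bar\psi_iH\psi_i$. The flavour group $\mathcal G=U(2k,\mathbb F)$ acts on the variables and conjugates $H$.

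Up to a constant sign, (3) gives

$$\prod_{a=1}^k\Delta(s_a)=\frac{(\det\rho)^k}{(\det U)^{k}}\int d\bar\psi\,d\psi\;e^{\omega(U)-\sum_i\omega_i(D_i)}. \tag{4}$$

For $\beta=1,2$, here $\omega(U)=\sum_{ij}U_{ij}\bar\psi_i\cdot\psi_j$. For $\beta=4$, $\psi_i$ and $\bar\psi_i$ serve as the two Kramers components, and $\omega(U)$ is the antisymmetric form of the self-dual matrix $U$, summed over flavours. In each case $\omega(U)$ is invariant under $\mathcal G$, and so is

$$v=\left\langle(\det U)^{-k}e^{\omega(U)}\right\rangle .$$

The circular ensembles are invariant under $U(N)$, $U(N)\times U(N)$ and $U(2N)$ for $\beta=1,2,4$. Under these groups $v$ is multiplied by $\det^{2k}$, $(\det\otimes\det)^k$ and $\det^k$ respectively.

We now use skew Howe duality [17]. The elements of $\Lambda(\mathbb C^{d}\otimes\mathbb C^{2l})$ on which $U(d)$ acts by $\det^l$ form an irreducible $GL(2l)$ module. This module is spanned by the top exterior powers of $\mathbb C^d\otimes E$, with $E$ running over the $l$-dimensional subspaces. We need $(d,l)=(N,2k)$ for $\beta=1$, two copies of $(N,k)$ for $\beta=2$, and $(2N,k)$ for $\beta=4$.

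For a Hermitian projector $Q$ of rank $k$ on $\mathbb F^{2k}$, the element $v_Q=\prod_i\omega_i(Q)^k$ is such a top power. The corresponding subspaces, or pairs of subspaces for $\beta=2$, make up a real form of the complex Grassmannian. By analyticity, a linear functional that vanishes on all $v_Q$ vanishes on the whole module. Thus $v$ is a linear combination of the $v_Q$. Averaging this combination over $\mathcal G$ gives

$$v\propto\int dQ\,v_Q ,$$

with $dQ$ the invariant measure.

The Grassmann integrals in (4) now factorise over channels. The integral of $\omega_i(Q)^ke^{-\omega_i(D_i)}$ is proportional to the determinant of $D_i$ compressed to $\ker Q$. Let the eigenvalues of $x_i(Q)$ be the squared sines of the principal angles between the ranges of $Q$ and $\Pi_i$. The compression of $D_i$ then has the eigenvalues of $\rho_ix_i+\rho_i^{-1}(1-x_i)=\rho_i^{-1}(1-p_ix_i)$. We arrive at

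$$\Big\langle\prod_{a=1}^k\Delta(s_a)\Big\rangle=C_{k,N}\int dQ\prod_{i=1}^N\mathrm{Det}\big[1-p_ix_i(Q)\big], \tag{5}$$

where $C_{k,N}$ does not depend on the $s_a$ or $p_i$. The integrand is the familiar sigma model weight that underlies [10].

## 3. Moments of the transmission eigenvalues

### 3.1. Diagrammatic rules

Let the range of $Q$ be spanned by the columns of $\binom{1}{Z/2}$, with $Z$ a $k\times k$ matrix over $\mathbb F$. Put $w=Z^\dagger Z$. Then

$$dQ\propto\mathrm{Det}(1+w/4)^{-2\alpha k}\,dZ,\qquad x_i=(1+w/4)^{-1}(c_iZ/2-\sigma_i)^\dagger(c_iZ/2-\sigma_i).$$

The product in (5) is $e^{\mathcal A}$, with

$$\mathcal A(Z)=\sum_i\mathrm{Tr}\ln\!\Big[1-p_i\sigma_i^2+\tfrac{p_i}{2}(c_i\sigma_iZ+Z^\dagger c_i\sigma_i)+\tfrac14Z^\dagger(1-p_ic_i^2)Z\Big]-N\,\mathrm{Tr}\ln(1+w/4). \tag{6}$$

For flavour matrices, $\mathrm{Tr}$ means the real part of the trace. We denote by $\mathcal A_m$ the part of (6) of degree $m$ in $Z$, and define

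$$y_i(\theta)=\frac{p_i\sin\theta}{2-p_i+p_i\cos\theta},\qquad I_j(\theta)=\sum_{i\in\text{lead }j}y_i(\theta).$$

The linear term is $\mathcal A_1=\sum_a[I_2(\theta_{2a})-I_1(\theta_{1a})]\,\mathrm{Re}\,Z_{aa}$. We remove it by splitting each angle according to Nazarov's current conservation law [9],

$$\theta_1+\theta_2=\phi,\qquad I_1(\theta_1)=I_2(\theta_2)=I . \tag{7}$$

The functions $I_j/P$ are analytic and uniformly bounded near zero, and $I_1'(0)+I_2'(0)=P/2$. So (7) has a unique solution vanishing at $\phi=0$, which is odd and has uniformly bounded Taylor coefficients.

Let $n_{ia}=[1-p_i\sin^2(\vartheta_{ia}/2)]^{-1}$ and $y_{ia}=y_i(\vartheta_{ia})$. At second order, channel $i$ contributes

$$-\tfrac14\sum_{a,b}\Big\{[1-(1-p_i)n_{ia}n_{ib}]\,|Z_{ab}|^2+y_{ia}y_{ib}\,\mathrm{Re}(Z_{ab}Z_{ba})\Big\}.$$

Splitting $Z=X+Y$ into Hermitian and anti-Hermitian parts, we find

$$\mathcal A_2=-\tfrac12\sum_{a,b}\left(h^-_{ab}|X_{ab}|^2+h^+_{ab}|Y_{ab}|^2\right),\qquad h^\mp_{ab}=\tfrac12\sum_i\big[1-(1-p_i)n_{ia}n_{ib}\pm y_{ia}y_{ib}\big]. \tag{8}$$

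Let $\langle\cdot\rangle_Z$ be the Gaussian average with weight $e^{\mathcal A_2}$. The loop expansion consists of $\mathcal L_0=\mathcal A(0)$, the Gaussian determinant

$$\mathcal L_1=-\frac\alpha2\sum_{a,b}\ln(h^-_{ab}h^+_{ab})+\frac\gamma2\sum_a\ln\frac{h^-_{aa}}{h^+_{aa}}, \tag{9}$$

and the higher terms defined by the formal series

$$\sum_{L\ge2}\epsilon^{2L-2}\mathcal L_L=\ln\Big\langle\exp\sum_{m\ge3}\epsilon^{m-2}\mathcal A_m\Big\rangle_Z . \tag{10}$$

By Wick's theorem, $\mathcal L_L$ is a finite sum over connected diagrams with $L$ loops. The edges carry $1/h^\mp=O(P^{-1})$ and the vertices carry $\mathcal A_m=O(P)$, so $\mathcal L_L=O(P^{1-L})$.

Now let the replicas take $n$ values $s_1,\dots,s_n$ with multiplicities $k_1,\dots,k_n$. An edge identifies two pairs of replica indices, possibly with a twist. Each diagram is therefore a graph on a surface with one free index per face [18], and Euler's formula allows at most $L+1$ faces. It follows that $\mathcal L_L$ is a polynomial in $k_1,\dots,k_n$ of degree at most $L+1$, with no constant term. It is even in each $\phi_a$, since reversing $\phi_a$ is undone by changing the sign of the corresponding rows of $Z$. Hence it is a power series in the $s_a$.

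Laplace's method applied to (5) gives, for each Taylor coefficient in the $s_a$,

$$\ln\Big\langle\prod_{a=1}^n\Delta(s_a)^{k_a}\Big\rangle=\text{const}+\sum_{L\le L_0}\mathcal L_L+k\,\mathcal J+O(P^{-L_0}). \tag{11}$$

Here $k=\sum_ak_a$, and $\mathcal J$ is a polynomial of bounded degree in the $k_a$. It collects the diagrams containing a vertex from the measure $dQ$, since every such vertex carries an explicit factor $k$.

The error in (11) is uniform, for the following reason. At $\phi_a=0$ all the $x_i$ equal one matrix $x$, and $\mathcal A\le-P\,\mathrm{Tr}\,x$. A derivative of the $i$th factor in (5) is $O(p_i)$. Away from $Z=0$, every Taylor coefficient of the integrand is thus exponentially small in $P$. Near $Z=0$, all derivatives of $\mathcal A/P$ are uniformly bounded, and $h^\mp_{ab}=P/2$ at $\phi_a=0$. Finally, (7) makes every $\phi$ derivative of $\mathcal A-\mathcal A(0)$ of size $O(P|Z|^2)$, so the Taylor coefficients can be expanded term by term.

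### 3.2. Removing the replicas

Let $\langle\cdot\rangle_k$ be the average over $U$ with normalised weight $|\det(1-\rho U)|^{2k}$. The physical average is $k=0$. Apart from a constant, the left side of (11) is

$$\ln\Big\langle\exp\Big(-\sum_ak_a\sum_m\frac{s_a^m}{m}M_m\Big)\Big\rangle_k .$$

Consider its coefficient of $s_1^{m_1}\cdots s_n^{m_n}$, with all $m_a\ge1$. This is a finite sum of cumulants in $\langle\cdot\rangle_k$, each multiplied by a monomial divisible by $k_1\cdots k_n$. The term with exactly this monomial is

$$\prod_a\Big(-\frac{k_a}{m_a}\Big)\,\langle\!\langle M_{m_1}\cdots M_{m_n}\rangle\!\rangle_k .$$

To reach $k=0$ we use the following fact, proved in Appendix A.

> For every product $F$ of moments and every $r>0$, there is a polynomial $q$, whose degree is bounded in terms of $F$ and $r$ alone, such that $\langle F\rangle_k=q(k)+O(P^{-r})$ for each fixed integer $k\ge0$. Moreover, $\langle F\rangle_k$ is bounded by a power of $P$. Both estimates are uniform in $N_1$, $N_2$ and the $p_i$.

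Cumulants inherit this property. So, up to the stated errors, the chosen Taylor coefficient of each side of (11) is a polynomial of bounded degree in the $k_a$. Lagrange interpolation expresses the coefficient of $k_1\cdots k_n$ as a fixed linear combination of values at finitely many non-negative integer points. At these points (11) holds, so the two coefficients agree up to the same errors.

On the left we obtain the cumulant at $k=0$. On the right, $\mathcal L_L$ has too low a degree to contribute when $L<n-1$. Each contribution of $k\mathcal J$ comes from $\mathcal J$ evaluated at some $k_a=0$, so it does not depend on $s_a$ and drops out. Taking $L_0=g_0+n-2$ proves (1), with

$$\boxed{\;T^{(n)}_g=\prod_{a=1}^n\Big(-s_a\frac{\partial}{\partial s_a}\Big)\,[k_1\cdots k_n]\,\mathcal L_{g+n-1}\;} \tag{12}$$

The order $g$ of the $n$th cumulant is thus a finite sum over diagrams with $n$ faces on surfaces of Euler characteristic $2-g$. For $\beta=2$ no edge is twisted, so the odd orders vanish.

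### 3.3. The moment generating function

For $n=1$ all the angles coincide and the rules simplify. At the solution of (7), define

$$\kappa_j=\cot\theta_j,\qquad y_{j,r}=\sum_{i\in\text{lead }j}y_i(\theta_j)^r,\qquad \varepsilon_j=(-1)^j .$$

In lead $j$ we have $x_i=\sin^2(\theta_j/2)-\frac12\sin\theta_j\,(1+w/4)^{-1}(\varepsilon_jX-\kappa_jw/2)$. Therefore

$$\mathcal A-\mathcal A(0)=\sum_{j=1}^2\sum_{r\ge1}\frac{(-1)^{r-1}}{r}\,y_{j,r}\,\mathrm{Tr}\Big[(1+w/4)^{-1}\big(\varepsilon_jX-\tfrac12\kappa_jw\big)\Big]^r , \tag{13}$$

and the coefficients in (8) reduce to

$$h_+=I(\kappa_1+\kappa_2),\qquad h_-=h_++y_{1,2}+y_{2,2}=I_1'(\theta_1)+I_2'(\theta_2).$$

Write $T_g=-s\,dF_g/ds$, where $s\,d/ds=\tan(\phi/2)\,d/d\phi$. The first two orders are

$$T_0=I\tan\frac\phi2,\qquad F_1=\frac\gamma2\ln\frac{h_-}{h_+}. \tag{14}$$

The leading covariance is $T_0^{(2)}=-\alpha s_1s_2\,\partial_{s_1}\partial_{s_2}\ln(h^-_{12}h^+_{12})$. These are the quantities treated in [9, 10], and here they come with an error bound.

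For all $g\ge2$ we have

$$F_g=[k\,\epsilon^{2g-2}]\,\Big\langle\exp\sum_{m=3}^{2g}\epsilon^{m-2}\mathcal A_m\Big\rangle_Z . \tag{15}$$

The logarithm in (10) can be omitted because disconnected diagrams are divisible by $k^2$. Consequently $F_g$ is a polynomial in $1/h_\pm$, the $\kappa_j$ and the $y_{j,r}$ with $r\le2g$, and its coefficients depend only on $\beta$. No equation beyond (7) has to be solved at any order.

### 3.4. Second order

Put $V=-Y^2$ and $W=[X,Y]$, so that $w=X^2+V+W$. Expanding (13) and using $y_{1,1}=y_{2,1}=I$ gives

$$\mathcal A_3=\sum_j\varepsilon_j\Big[\tfrac12\kappa_jy_{j,2}\,\mathrm{Tr}Xw+\tfrac13y_{j,3}\,\mathrm{Tr}X^3\Big],$$

$$\mathcal A_4=\sum_j\Big[\tfrac18\kappa_j(I-\kappa_jy_{j,2})\,\mathrm{Tr}\,w^2+\tfrac14(y_{j,2}-2\kappa_jy_{j,3})\,\mathrm{Tr}X^2w-\tfrac14y_{j,4}\,\mathrm{Tr}X^4\Big].$$

The terms linear in $W$ vanish by cyclicity, which leaves

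$$\mathcal A_3=u_1\mathrm{Tr}X^3+u_2\mathrm{Tr}XV,\qquad \mathcal A_4=v_1\mathrm{Tr}X^4+v_2\mathrm{Tr}X^2V+v_3\mathrm{Tr}(V^2+W^2),$$

with

$$u_2=\tfrac12\sum_j\varepsilon_j\kappa_jy_{j,2},\qquad u_1=u_2+\tfrac13\sum_j\varepsilon_jy_{j,3},\qquad v_3=\tfrac18\sum_j\kappa_j(I-\kappa_jy_{j,2}),$$

$$v_2=2v_3+\tfrac14\sum_j(y_{j,2}-2\kappa_jy_{j,3}),\qquad v_1=v_2-v_3-\tfrac14\sum_jy_{j,4}.$$

Now $F_2=[k]\langle\mathcal A_4+\frac12\mathcal A_3^2\rangle_Z$. With the averages of Appendix B we obtain, for arbitrary leads and barriers,

$$\begin{aligned}F_2={}&\alpha\left[\frac{v_1}{h_-^2}-\frac{2v_3}{h_-h_+}+\frac{v_3}{h_+^2}+\frac{3u_1^2}{2h_-^3}+\frac{u_2^2}{2h_-h_+^2}\right]\\&+\gamma^2\left[\frac{3v_1}{h_-^2}-\frac{v_2}{h_-h_+}-\frac{v_3}{h_+^2}+\frac{15u_1^2}{2h_-^3}-\frac{3u_1u_2}{h_-^2h_+}-\frac{u_2^2}{2h_-h_+^2}\right].\end{aligned} \tag{16}$$

For $\beta=2$, where $\gamma=0$, this is the first quantum correction to all the moments.

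### 3.5. Fixed tunnelling probabilities in each lead

Suppose that lead $j$ has $q_j$ distinct probabilities. Then $I_j$ is a rational function of $e^{i\theta_j}$ of degree $2q_j$. By (7), $e^{i\theta_1}$ has degree at most $2(q_1+q_2)$ over $\mathbb C(e^{i\phi})$.

Every $T_g$ is rational in $e^{i\theta_1}$ and $e^{i\phi}$, because $d\theta_1/d\phi=I_2'/h_-$. It is also even in $\phi$, so its minimal polynomial has coefficients in $\mathbb C(s)$. Thus every $T_g$ is algebraic in $s$, of degree at most $2(q_1+q_2)$.

In particular, with one probability per lead, the quartic found at leading order in [8] has a counterpart of degree at most four at every order.

### 3.6. Equal leads

For identical leads, $\theta_1=\theta_2=\phi/2$. Every $T_g$ is then rational in $c=\cos(\phi/2)=\sqrt{1-s}$, whatever the individual $p_i$.

For a single probability $p$, put $\lambda=p/(2-p+pc)$. Then $y_{j,r}=\frac N2(\lambda\sqrt s)^r$, $h_+=N\lambda c$, $h_-=N\lambda(c+\lambda s)$ and $u_1=u_2=0$. Equations (14) and (16) become

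$$T_1=-\frac{\gamma sp\,[(2-p)(2-s)+2pc]}{4c^2\,[(2-p)c+p]\,(2-p+pc)}, \tag{17}$$

$$F_2=\frac{s\,\big\{\alpha\,[8(1-p)c+p(2-p)s]-\gamma^2p\,[4pc+(2-p)(4-s)]\big\}}{8Nc\,[(2-p)c+p]^2}. \tag{18}$$

The first two moments at second order follow from

$$NT_2=\frac{\gamma^2p-\alpha(1-p)}{4}\,s+\frac{(2-p)\,[5\gamma^2p-\alpha(4-3p)]}{16}\,s^2+\dots$$

### 3.7. Opaque barriers

Let $p_{\max}=\max_ip_i$. The terms of (13) with $r\ge2$ are $O(p_{\max}P)$. Without them, $h_-=h_+$ and the action is $-\frac12h_+\mathrm{Tr}[w(1+w/4)^{-1}]$.

The entries of $Z$ are then independent, and the vertices involve only $Z^\dagger Z$. No contraction identifies a row index with a column index, so every diagram has at least two faces. Hence $F_g$ vanishes for all $g\ge1$, and restoring the omitted terms gives, coefficient by coefficient,

$$T_g=O\!\left(p_{\max}P^{1-g}\right),\qquad g\ge1. \tag{19}$$

The absence of weak localisation between two tunnel junctions [10] therefore extends to every order and every moment. Since (1) is uniform, we may let $p_{\max}\to0$ at fixed lead conductances $P_1$ and $P_2$. The double barrier result $T_0=P_1P_2\,s/\sqrt{P^2-4P_1P_2s}$ then gives each moment with an error smaller than any power of $1/P$.

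### 3.8. Summary of different results

The results below hold for $\beta=1,2,4$.

| Leads and barriers | Quantity | Order | Equation |
|---|---|---|---|
| arbitrary | all joint cumulants | all | (12) |
| arbitrary | mean moments | all | (14), (15) |
| arbitrary | mean moments | second | (16) |
| equal leads, one probability | mean moments | first and second | (17), (18) |
| opaque barriers | mean moments | all | (19) |

### 3.9. Comparison with earlier results

For $\beta=1$, rationalising the denominator of (17) reproduces the subleading generating function of [8].

The second order can be tested on the conductance. Define $P_{j,r}=\sum_{i\in\text{lead }j}p_i^r$ and

$$\mu_r=\frac{P_{2,1}^2P_{1,r}+P_{1,1}^2P_{2,r}}{P^2},\qquad \nu=\frac{(P_{1,1}P_{2,2}-P_{2,1}P_{1,2})^2}{P^2}.$$

Expanding (16) to first order in $s$ gives

$$[s]\,T_2=-\alpha\left(\frac{\mu_2-\mu_3}{P^2}+\frac{\nu}{P^3}\right)+\gamma^2\left(\frac{2\mu_3}{P^2}-\frac{\mu_2\sum_ip_i^2+2\nu}{P^3}\right).$$

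For perfect leads this is $\gamma^2N_1N_2/N^3$, as required by the exact conductance $N_1N_2/(N+\gamma)$. For a single probability it is $[\gamma^2p-\alpha(1-p)]N_1N_2/N^3$, which matches the large $N$ expansion of equations (8) and (10) of [13]. With one perfect lead it matches equations (5) and (9) of that paper, which are given through second order in the reflectivity.

## 4. Moments of the reflection eigenvalues

Unitarity gives $\boldsymbol r^\dagger\boldsymbol r=1-\boldsymbol t^\dagger\boldsymbol t$, and hence

$$R(s)=\sum_{m\ge1}s^m\left\langle\mathrm{Tr}[\boldsymbol r^\dagger\boldsymbol r]^m\right\rangle=\frac{1}{1-s}\left[N_1s+T\!\left(\frac{s}{s-1}\right)\right].$$

Substituting (14) and (15) yields the reflection moments at every order, with the same uniform errors. Their joint cumulants follow from (12) in the same way.

## 5. Conclusions

Tunnel barriers do not confine generating functions to low orders or to symmetric cavities. Once the scalar equation (7) is solved, every order of every joint cumulant is a finite sum of diagrams. The expansion holds whenever the total conductance $P$ is large, and this includes the limit of many weak channels.

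The result concerns the RMT model (2), and we have not rederived it from classical trajectories. It is asymptotic for each fixed moment, so it does not capture exponentially small terms such as those found in [13]. We have also not treated the energy dependent quantities of [8], the delay times and the Andreev density of states. The identity (5) and the argument of Appendix A would be natural starting points for them.

## Appendix A. Polynomial dependence on the replica number

We use loop equations, a standard tool for unitary matrix integrals [19], in variables that keep the estimates uniform for weak barriers.

Let $B=S+\rho$. Then $\|B\|\le2$, and unitarity gives

$$B^\dagger B=p+\rho B+B^\dagger\rho,\qquad \Xi:=P+\mathrm{Tr}B^\dagger B=2\,\mathrm{Re}(P+\mathrm{Tr}\rho B). \tag{A.1}$$

By a *trace of length* $l\ge1$ we mean the trace of a product of $l$ letters $B$ or $B^\dagger$ and of bounded diagonal matrices. A trace of length zero is $\mathrm{Tr}(pa)$ with $a$ bounded and diagonal, and is $O(P)$. Traces of length at least two are $O(\Xi)$ by the Cauchy–Schwarz inequality. As $\boldsymbol t$ is a block of $B$, the moment $M_m$ is a trace of length $2m$.

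### A.1. Loop equations

For $\beta=2$, consider the variation $\delta U=\tau\eta\tau U$, $\delta U^\dagger=-U^\dagger\tau\eta\tau$. By invariance of the Haar measure, the variation of any smooth function averages to zero, for any matrix $\eta$. From (2),

$$\delta B=(p+B\rho)\eta B,\qquad \delta B^\dagger=-B^\dagger\eta(p+\rho B^\dagger),\qquad \delta\ln|\det(1-\rho U)|^2=\mathrm{Tr}\,\eta(\rho B^\dagger-B\rho).$$

Let $K$ be a product of letters and diagonal matrices, and $F$ a product of traces. Take $\eta$ to be the matrix unit $E_{ab}$, vary $(BK)_{ab}F$ times the weight, and sum over $a$ and $b$. This expresses

$$\big\langle(P+\mathrm{Tr}\rho B)\,\mathrm{Tr}(BK)\,F\big\rangle_k \tag{A.2}$$

as a finite sum of averages of three types.

1. **Splitting.** Each factorisation $K=K_1BK_2$ gives $-\mathrm{Tr}[BK_1(p+B\rho)]\,\mathrm{Tr}[BK_2]\,F$. Each factorisation $K=K_1B^\dagger K_2$ gives $\mathrm{Tr}[K_1B^\dagger B]\,\mathrm{Tr}[(p+\rho B^\dagger)K_2]\,F$, in which we shorten $B^\dagger B$ using (A.1).
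2. **Merging.** The trace $\mathrm{Tr}(BK)$ and one trace of $F$ are joined into a trace of length at least two.
3. **Replacement.** The trace $\mathrm{Tr}(BK)$ is replaced by single traces, namely $k\,\mathrm{Tr}[BK(B\rho-\rho B^\dagger)]$.

For $\beta=1$ or $4$ we add to $\delta U$ its transpose or its dual. The extra terms are evaluated with

$$\sum_{a,b}(AE_{ab}^TA')_{ab}=\mathrm{Tr}\,AA'^T,\qquad \sum_{a,b}(AE^D_{ab}A')_{ab}=-\mathrm{Tr}\,AA'^D .$$

The letters and the diagonal matrices are symmetric or self-dual, so these operations only reverse products. We obtain further terms of types 2 and 3, some without the factor $k$. Traces containing only $B^\dagger$ obey the complex conjugate equations.

### A.2. A priori bounds

Apply (A.2) to $z=\mathrm{Tr}(Ba)$ with $F=z^{l-1}\bar z^{\,l}$. There is no splitting. Every new trace either has length at least two or has the form $\mathrm{Tr}(Bap)$, and so is $O(\Xi)$. Taking real parts and using (A.1),

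$$\langle\Xi|z|^{2l}\rangle_k\le C\,\big\langle\Xi\,(|z|^{2l-1}+|z|^{2l-2})\big\rangle_k .$$

Young's inequality then gives $\langle\Xi|z|^{2l}\rangle_k\le C'\langle\Xi\rangle_k$. The constants depend only on $k$, $l$ and $\|a\|$.

For $a=\rho$, (A.1) and $\Xi\ge P$ imply

$$\Xi\le2P+1+|z|^2\le2P+1+\Xi|z|^2/P .$$

Hence $\langle\Xi\rangle_k=O(P)$ for large $P$. Using $\Xi\ge P$ again, every trace of length one has bounded moments of all orders. By (A.1), so does $\Xi/P$.

### A.3. Iteration

Give weight $\frac12$ to traces of length one, weight $1$ to all other traces, and weight $-1$ to a factor $1/P$. By section A.2 and Hölder's inequality, a product of total weight $e$ has average $O(P^e)$.

Move the term with $\mathrm{Tr}\rho B$ in (A.2) to the other side and divide by $P$. This rewrites the average of any product containing a letter as a sum of new averages.

The moved term and the terms of types 2 and 3 all have weight lower by at least $\frac12$. A splitting acts on a trace of length $l\ge2$, and has two possible outcomes. It may produce traces of lengths $l$ and $1$, which lowers the weight by $\frac12$. Otherwise it produces two traces shorter than $l$. This does not raise the weight, and it strictly decreases the sum of $3^{\text{length}}$ over the traces.

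After finitely many steps, therefore, every term either has weight at most $-r$ or contains no letters. The number of steps depends only on the initial product and on $r$. Terms of the first kind are $O(P^{-r})$. Terms of the second kind are deterministic and polynomial in $k$. This proves the statement used in section 3.2.

## Appendix B. Gaussian averages at second order

Set $h_\pm=1$. The general case is restored by a factor $1/h_-$ for each pair of $X$ and $1/h_+$ for each pair of $Y$. For a fixed matrix $A$ and a fixed Hermitian matrix $H$,

$$\langle XAX\rangle_Z=\alpha\,\mathrm{tr}A-\gamma A^\dagger,\qquad \langle YAY\rangle_Z=-\alpha\,\mathrm{tr}A-\gamma A^\dagger,\qquad \langle(\mathrm{Tr}XH)^2\rangle_Z=\mathrm{Tr}H^2 .$$

Here $\mathrm{tr}$ is the complex trace for $\mathbb F=\mathbb C$ and equals $\mathrm{Tr}$ otherwise. In particular, $\langle X^2\rangle_Z=\alpha k-\gamma$ and $\langle V\rangle_Z=\alpha k+\gamma$. We need only the coefficients of $k$.

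In $\mathrm{Tr}X^4$ and $\mathrm{Tr}Y^4$, each of the two non-crossing pairings gives $\gamma^2$. The crossing pairing gives $\alpha+\gamma^2$ for $X$. For $Y$ it gives $1$ when $\mathbb F=\mathbb C$ and $-\gamma^2$ otherwise, which is $\alpha-3\gamma^2$ in all three cases.

Next, $\mathrm{Tr}XYXY$ gives $\gamma^2-\alpha$, and $\mathrm{Tr}W^2=2\,\mathrm{Tr}XYXY+2\,\mathrm{Tr}X^2V$.

In $(\mathrm{Tr}X^3)^2$, each of the nine pairings with one edge between the traces gives $\gamma^2$. The six pairings with three such edges give $3\alpha+6\gamma^2$ in total. Finally, averaging $(\mathrm{Tr}XV)^2$ over $X$ leaves $\mathrm{Tr}V^2$. Altogether:

| Product | Coefficient of $k$ |
|---|---|
| $\mathrm{Tr}X^4$ | $\alpha+3\gamma^2$ |
| $\mathrm{Tr}X^2V$ | $-\gamma^2$ |
| $\mathrm{Tr}V^2$ and $(\mathrm{Tr}XV)^2$ | $\alpha-\gamma^2$ |
| $\mathrm{Tr}W^2$ | $-2\alpha$ |
| $(\mathrm{Tr}X^3)^2$ | $3\alpha+15\gamma^2$ |
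| $\mathrm{Tr}X^3\,\mathrm{Tr}XV$ | $-3\gamma^2$ |

Inserting these values into $\langle\mathcal A_4+\frac12\mathcal A_3^2\rangle_Z$ gives (16).
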